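\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Additive group quotients of affine four-space]{Additive group quotients of affine four-space with an invariant coordinate}
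\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Locally nilpotent derivations, rings of invariants, complete intersections, key polynomials}
\subjclass[2020]{Primary: 14R20, 13N15; Secondary: 13A50, 14M10}

\begin{abstract}
Rings of invariants of additive group actions on affine space, in characteristic zero, are polynomial rings up to dimension three and need not be finitely generated from dimension five on. In dimension four, Bhatwadekar and Daigle proved finite generation for the actions with an invariant coordinate. We determine the rings of invariants of these actions. We show that they are complete intersections, hence Cohen--Macaulay and Gorenstein, and we describe their equations. We also prove that each of them is the ring of invariants of a twin-triangular action. Both results hold for actions on affine three-space over any principal ideal domain containing the rational numbers.

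The paper ends with a proof that a homogeneous action on affine four-space, with or without an invariant coordinate, has a Gorenstein ring of invariants whenever this ring is finitely generated.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\emph{Locally nilpotent derivations} of a ring $B\supseteq\QQ$ are the derivations $D$ such that each element of $B$ is annihilated by some power of $D$. They correspond to the actions of the additive group $\Ga$ on $\Spec B$, and $\ker D$ is the ring of invariants. Let $k$ be a field of characteristic zero and let $B=k^{[n]}$ be a polynomial ring in $n$ variables. For $n\leq 3$, the kernel is a polynomial ring, by a theorem of Miyanishi~\cite{Mi}. For $n\geq 5$, it need not be finitely generated, by an example of Daigle and Freudenburg~\cite{DF99}. Singular kernels first appear for $n=4$, and general principles say little about their singularities. The Hochster--Roberts theorem~\cite{HR} does not apply, because $\Ga$ is not reductive. The kernel is factorial, but factorial rings need not be Cohen--Macaulay, even in characteristic zero~\cite{FK}.

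Most of the work on the case $n=4$ concerns derivations which annihilate a variable $t$. This class contains all triangular derivations. In 2001, Daigle and Freudenburg proved that the kernel of a triangular derivation of $k^{[4]}$ is finitely generated~\cite{DF01a}, and that the number of generators can be arbitrarily large~\cite{DF01b}. Bhatwadekar and Daigle~\cite{BD} extended finite generation to the whole class. For $k$ algebraically closed, Bhatwadekar, Gupta and Lokhande~\cite{BGL} showed that a regular kernel in this class is a polynomial ring. They also decided which hypersurfaces $t^ez=F(x,y)$, with $F$ irreducible, occur as kernels: the curve $F=0$ must admit a polynomial parameterization, and this suffices. Further special families were treated by Dasgupta and Gupta~\cite{DG} and by Ghosh~\cite{Gh}.

These results leave open the problem of describing the kernels in general. As far as we know, even their Cohen--Macaulayness was undecided. Our first theorem gives their equations.

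\begin{theorem}\label{thm:main1}
Let $D$ be a non-zero locally nilpotent derivation of $k^{[4]}$ which annihilates a variable $t$. Then $\ker D$ is a complete intersection. Namely, there is an isomorphism of $k[t]$-algebras
\[
\ker D\;\simeq\; k[t,x,y,z_1,\dots,z_r]/(\pi_1z_1-H_1,\dots,\pi_rz_r-H_r),
\]
where $r\geq 0$, each $\pi_i\in k[t]$ is irreducible and $H_i\in k[t,x,y,z_1,\dots,z_{i-1}]$. In particular, $\ker D$ is Cohen--Macaulay and Gorenstein.
\end{theorem}

A derivation as in Theorem~\ref{thm:main1} can be far from triangular. Over $k(t)$ it may be any locally nilpotent derivation in three variables, up to a scalar, and it may annihilate no second variable (see~\cite[Chapter~5]{Fr}). Our second theorem shows that none of this complexity is visible in the kernel.

\begin{theorem}\label{thm:main2}
A $k[t]$-algebra is isomorphic to the kernel of a non-zero locally nilpotent derivation of $k^{[4]}$ annihilating the variable $t$ if and only if it is isomorphic to the kernel of a derivation of $k[t,\sigma,U,V]$ of the form
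\[
a(t)\,\partial_\sigma+f(t,\sigma)\,\partial_U+g(t,\sigma)\,\partial_V,\qquad a\neq 0.
\]
\end{theorem}

\noindent Derivations of this form are called \emph{twin-triangular} (see~\cite{DuF}). Our proof computes the equations of Theorem~\ref{thm:main1} from $a$, $f$ and $g$.

We now outline the method. By Miyanishi's theorem, the generic fiber of $\Spec(\ker D)$ over the $t$-line is a plane. Starting from two coordinates on it, we repeatedly adjoin the quotient of a relation on a special fiber by the equation of that fiber. These are N\'eron's dilatations, and we measure progress by a Jacobian, as in his smoothening process~\cite[Chapter~3]{BLR}. The new generators are normalized key polynomials in the sense of MacLane~\cite{ML}. Expansions of this kind go back to Abhyankar and Moh~\cite{AM}. Sathaye~\cite{Sa1,Sa2} adapted them to families over a discrete valuation ring, and his work underlies the finite generation theorem of~\cite{DF01a}.

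The main difficulty is that each center is a curve on a surface which is usually not normal, so its ideal has no evident reason to be principal. We restrict the invariants to a family of lines, and use a characteristic polynomial to show that a multiple of the center is principal. Extracting a root of a monic polynomial, as in the Abhyankar--Moh theory, then shows that the center itself is principal.

Theorems~\ref{thm:main1} and~\ref{thm:main2} do not cover derivations which annihilate no variable. For those we only obtain the following partial result, by a different argument. The general case is left as Question~\ref{q:rank4}.

\begin{theorem}\label{thm:main3}
Assume that $k$ is algebraically closed. Let $D$ be a locally nilpotent derivation of $k^{[4]}$ which is homogeneous for some positive integral weights of the variables. If $\ker D$ is finitely generated, then it is Gorenstein.
\end{theorem}

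The sections are arranged in the following way. Section~\ref{sec:planes} restates the problem over a principal ideal domain and introduces test curves. Section~\ref{sec:towers} studies towers of equations. Theorem~\ref{thm:main1} is proved in Section~\ref{sec:ci}, and Theorem~\ref{thm:main2} in Section~\ref{sec:recover}. Finally, Section~\ref{sec:homog} treats homogeneous derivations.

\section{Planes, their models and test curves}\label{sec:planes}

In this section we replace kernels of derivations by an apparently larger class of rings, and we attach to each such ring a scalar and a parameterized curve.

\medskip

In Sections~\ref{sec:planes}--\ref{sec:recover}, $R$ is a principal ideal domain which contains $\QQ$ and is not a field, and $K$ is its fraction field. We set $B:=R[X_1,\dots,X_n]$ and $B_K:=B\otimes_RK$. Whenever a prime element $\pi\in R$ is fixed, we write $\kappa:=R/\pi R$, a bar denotes reduction modulo $\pi$, and $\nu$ is the $\pi$-adic valuation of $B_K$, with $\nu(0)=\infty$. The field $\kappa$ has characteristic zero.

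\begin{definition}
A \emph{plane} in $B_K$ is a $K$-subalgebra $P\simeq K^{[2]}$. Its \emph{model} in $B$ is the $R$-algebra $A:=P\cap B$.
\end{definition}

The link with derivations is Miyanishi's theorem~\cite{Mi}, which holds over non-closed fields by Kambayashi's result on forms of the plane~\cite{Ka}. See also~\cite[Chapter~5]{Fr}.

\begin{theorem}\label{thm:miyanishi}
If $K$ is a field of characteristic zero, the kernel of every non-zero locally nilpotent derivation of $K^{[3]}$ is isomorphic to $K^{[2]}$.
\end{theorem}

Thus, if $n=3$ and $D$ is a non-zero locally nilpotent $R$-derivation of $B$, then $\ker D$ is the model of the plane $\ker(D\otimes_RK)$. From now on, $n$ is arbitrary, $P$ is a plane in $B_K$ and $A$ is its model.

\begin{definition}
A pair $x,y\in A$ is a system of \emph{adapted coordinates} if $P=K[x,y]$ and $\bar x\in\bar B$ is non-constant for every prime $\pi$. Its \emph{Jacobian content} $a\in R$ is the greatest common divisor of all coefficients of all $2\times 2$ minors of the Jacobian matrix of $(x,y)$ with respect to $X_1,\dots,X_n$.
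\end{definition}

Adapted coordinates exist. Indeed, choose two generators of $P$ lying in $B$, subtract from the first one its constant term, and divide the result by the greatest common divisor of its coefficients. We fix adapted coordinates $x,y$. They are algebraically independent, so $a\neq0$. We denote by $\partial_y$ the partial derivative on $P=K[x,y]$.

\begin{lemma}\label{lm:jacobian}
Let $\pi$ be a prime and $h\in A$. Then $\nu(\partial_yh)\geq-\nu(a)$. Equality holds if and only if $\bar h$ is transcendental over $\kappa(\bar x)$.
\end{lemma}

\begin{proof}
Define the value of a $2$-form on $B_K$ as the least value of its coefficients in the basis $dX_i\wedge dX_j$. Since $dx\wedge dh=\partial_yh\cdot dx\wedge dy$, we have
\[
\nu(\partial_yh)+\nu(a)=\nu(dx\wedge dh)\geq0.
\]
Equality means that $d\bar x\wedge d\bar h\neq0$. In characteristic zero, this is equivalent to the algebraic independence of $\bar x$ and $\bar h$ over $\kappa$.
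\end{proof}

\begin{definition}
A \emph{test curve} is an $R$-algebra homomorphism $\rho\colon B\to R[\sigma]$ such that $\rho(x)$ is non-constant modulo every prime dividing $a$.
\end{definition}

\begin{lemma}\label{lm:test}
Test curves exist, and one may require that $\deg_\sigma\bar\rho(\bar x)=\deg\bar x$ for all primes $\pi\mid a$. For every test curve $\rho$ and every prime $\pi\mid a$, the map $\bar\rho\colon\bar B\to\kappa[\sigma]$ is injective on the subring of elements algebraic over $\kappa(\bar x)$.
\end{lemma}

\begin{proof}
For each $\pi\mid a$, the zeros in $\QQ^n$ of the top-degree form of $\bar x$ lie in a proper algebraic subset of $\QQ^n$. Choose $v\in\QQ^n$ outside these finitely many subsets, and set $\rho(X_i):=v_i\sigma$. This proves the first assertion.

Let $h\in\bar B$ be non-zero and algebraic over $\kappa(\bar x)$. It satisfies a relation $\sum_i c_i(\bar x)h^i=0$, where the $c_i$ are polynomials and $c_0\neq0$. If $\bar\rho(h)=0$, then $c_0(\bar\rho(\bar x))=0$. This is impossible, as $\bar\rho(\bar x)$ is non-constant.
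\end{proof}

\section{Towers of equations}\label{sec:towers}

This section describes the equations contributed by a single prime $\pi$, which we fix. We set $\delta:=\nu(a)$. Since $\bar x$ is non-constant, we may identify $R[x]/(\pi)$ with $\kappa[\bar x]\subseteq\bar B$.

\begin{definition}\label{def:tower}
A \emph{$\pi$-tower of height $m\geq0$} is a sequence $z_0=y,z_1,\dots,z_m$ of elements of $A$ satisfying equations
\[
\pi z_{j+1}=Q_j(z_0,\dots,z_j),\qquad 0\leq j<m,
\]
where the polynomials $Q_j\in R[x][Z_0,\dots,Z_j]$ have the following properties:
\begin{enumerate}
\item $Q_j$ is monic of some degree $n_j\geq1$ in $Z_j$, and has degree less than $n_i$ in $Z_i$ for all $i<j$;
\item $\bar Q_j(\bar z_0,\dots,\bar z_{j-1},Z)$ is the minimal polynomial of $\bar z_j$ over $F_j$.
\end{enumerate}
Here and below, for $0\leq j\leq m+1$, we write
\[
C_j:=\kappa[\bar x,\bar z_0,\dots,\bar z_{j-1}]\subseteq\bar B\qquad\text{and}\qquad F_j:=\Frac C_j.
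\]
The \emph{algebra of the tower} is $A_m:=R[x,z_0,\dots,z_m]\subseteq A$. The tower is \emph{full} if $m=\delta$.
\end{definition}

The single element $y$ is a tower of height zero. The next lemma shows that a tower satisfies no relations beyond its defining equations.

\begin{lemma}\label{lm:presentation}
For every $\pi$-tower of height $m$, the following properties hold:
\begin{enumerate}
\item\label{it:C} $C_m\simeq\kappa[\bar x][Z_0,\dots,Z_{m-1}]/(\bar Q_0,\dots,\bar Q_{m-1})$. This ring is free over $\kappa[\bar x]$, with basis the monomials $\bar z_0^{\alpha_0}\cdots\bar z_{m-1}^{\alpha_{m-1}}$, where $0\leq\alpha_j<n_j$.
\item\label{it:A} $A_m\simeq R[x][Z_0,\dots,Z_m]/(G_0,\dots,G_{m-1})$, where $G_j:=\pi Z_{j+1}-Q_j$.
\item\label{it:fibers} $A_m[1/\pi]=R[1/\pi][x,y]$, and $A_m/\pi A_m\simeq C_m[Z]$, where the variable $Z$ is the class of $z_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
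Since each $\bar Q_j$ is monic in $Z_j$, the quotient ring in~\eqref{it:C} is free over $\kappa[\bar x]$ on the indicated monomials. It surjects onto $C_m$. We have $[F_{j+1}:F_j]=n_j$ for $j<m$, so the images of these monomials form a basis of $F_m$ over $\kappa(\bar x)$. Hence the surjection is injective.

Let $A'$ be the quotient ring in~\eqref{it:A}. After inverting $\pi$, the relations eliminate $Z_1,\dots,Z_m$, and the surjection $A'\to A_m$ becomes an isomorphism onto $R[1/\pi][x,y]$. It remains to see that $\pi$ is not a zero divisor of $A'$. Assume that $\pi E=\sum_jE_jG_j$ in the polynomial ring. The reductions $\bar G_j=-\bar Q_j$ form a regular sequence, being monic up to sign in successive variables. Their syzygies are therefore generated by the Koszul ones. So there are an alternating matrix $(c_{ij})$ and polynomials $E_j'$ with $E_j=\sum_ic_{ij}G_i+\pi E_j'$. This gives $E=\sum_jE_j'G_j$, which proves~\eqref{it:A}.

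Property~\eqref{it:fibers} follows from the first two.
\end{proof}

The Jacobian content tells us exactly when a tower stops.

\begin{lemma}\label{lm:height}
Every $\pi$-tower has height $m\leq\delta$. If $m<\delta$, then $\bar z_m$ is algebraic over $\kappa(\bar x)$. If $m=\delta$, then $A_m\otimes_RR_{(\pi)}=A\otimes_RR_{(\pi)}$.
\end{lemma}

\begin{proof}
We show by induction that $\nu(\partial_yz_j)=-j$. This is clear for $j=0$. For $j<m$, the chain rule gives
\[
\pi\,\partial_yz_{j+1}=\sum_{i=0}^{j}\frac{\partial Q_j}{\partial Z_i}(z_0,\dots,z_j)\;\partial_yz_i .
\]
The terms with $i<j$ have value at least $-i>-j$. The term with $i=j$ has value exactly $-j$, because the minimal polynomial of $\bar z_j$ is separable. This completes the induction. By Lemma~\ref{lm:jacobian}, we get $m\leq\delta$, with equality if and only if $\bar z_m$ is transcendental over $\kappa(\bar x)$.

Assume that $m=\delta$. Then $\bar z_m$ is transcendental over $F_m$, so the map $A_m/\pi A_m=C_m[Z]\to\bar B$ is injective. In other words, $A_m\cap\pi B=\pi A_m$. Given $h\in A\subseteq K[x,y]$, choose $e\geq0$ and $c\in R$ prime to $\pi$ with $\pi^ech\in R[x,y]\subseteq A_m$. Applying the last equality $e$ times yields $ch\in A_m$.
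\end{proof}

\section{Models of planes are complete intersections}\label{sec:ci}

In this section we establish Theorem~\ref{thm:main1} in the following more general form. We first derive it from Proposition~\ref{pr:extend}, whose proof is the heart of the paper.

\begin{theorem}\label{thm:ci}
Let $A$ be the model of a plane, with adapted coordinates $x,y$ and Jacobian content $a$. Then:
\begin{enumerate}
\item\label{it:exist} For every prime $\pi$ there is a full $\pi$-tower.
\item\label{it:pres} Choose a full tower for each prime dividing $a$, up to units. Then the $R$-algebra $A$ is generated by $x$, $y$ and the members of these towers, and the equations of the towers generate all relations.
\item\label{it:ci} If $r$ is the number of prime factors of $a$, counted with multiplicity, then $A$ is the quotient of $R^{[r+2]}$ by an ideal of height $r$ with $r$ generators. In particular, $A$ is Gorenstein.
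\item\label{it:cyl} Every closed fiber of $\Spec A\to\Spec R$ is the product of an affine line and an integral curve dominated by an affine line.
\end{enumerate}
\end{theorem}

\begin{proof}
Start with the tower of height zero and apply Proposition~\ref{pr:extend} below $\nu(a)$ times. This proves~\eqref{it:exist}.

Let $A'$ be the $R$-algebra defined by the generators and relations in~\eqref{it:pres}. Here the first member $y$ is common to all towers. We show that the natural map $A'\to A$ is an isomorphism after localizing at an arbitrary maximal ideal $(\pi)$ of $R$. The other primes become units, so the equations of their towers eliminate all the variables they introduce. By Lemma~\ref{lm:presentation}, what remains is $A_\delta\otimes_RR_{(\pi)}$, where $A_\delta$ is the algebra of the full $\pi$-tower. When $\pi\nmid a$, this is the tower of height zero. Lemma~\ref{lm:height} identifies this ring with $A\otimes_RR_{(\pi)}$, which proves~\eqref{it:pres}.

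This presentation has $r+2$ generators and $r$ relations. Its ideal is prime and meets $R$ in zero. Its height can thus be computed over $K$, where the quotient is $K^{[2]}$, and it equals $r$. Since $R^{[r+2]}$ is regular, the local rings of $A$ are quotients of regular local rings by regular sequences. This gives~\eqref{it:ci}.

Finally, $A/\pi A\simeq C_\delta[Z]$ by Lemmas~\ref{lm:presentation} and~\ref{lm:height}. If $\delta=0$, then $C_\delta=\kappa[\bar x]$. Otherwise, the one-dimensional domain $C_\delta$ embeds in $\kappa[\sigma]$ by Lemma~\ref{lm:test}. This proves~\eqref{it:cyl}.
\end{proof}

Theorem~\ref{thm:main1} follows by taking $R=k[t]$ and $n=3$, and using Theorem~\ref{thm:miyanishi}. We turn to the statement which allows towers to grow.

\begin{proposition}\label{pr:extend}
Let $z_0,\dots,z_m$ be a $\pi$-tower of height $m<\nu(a)$. Then the monic minimal polynomial $Q$ of $\bar z_m$ over $F_m$ has its coefficients in $C_m$. Consequently, the tower extends to one of height $m+1$.
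\end{proposition}

\begin{proof}
The polynomial $Q$ exists by Lemma~\ref{lm:height}. Choose a test curve $\rho$. As $\pi$ divides $a$, the integer $N:=\deg_\sigma\bar\rho(\bar x)$ is positive.

Let $T$ and $S$ be the $\pi$-adic completions of $R[x]$ and $R[\sigma]$. These Noetherian rings are $\pi$-adically separated and have no $\pi$-torsion, and their reductions $\kappa[\bar x]$ and $\kappa[\sigma]$ are domains. Hence $T$ and $S$ are domains. The map $x\mapsto\rho(x)$ makes $S$ into a $T$-algebra. The elements $1,\sigma,\dots,\sigma^{N-1}$ form a basis of $\kappa[\sigma]$ over $\kappa[\bar x]$. They generate $S$ over $T$ by completeness. They are also linearly independent over $T$, since a non-trivial relation, divided by a suitable power of $\pi$, would stay non-trivial modulo $\pi$.

For $s\in S$, let $\chi_s\in T[W]$ be the characteristic polynomial of multiplication by $s$ on the free $T$-module $S$. It is monic of degree $N$, and $\chi_s(s)=0$. Since $S\otimes_T\Frac T$ is a field, $\chi_s$ is a power of the minimal polynomial of $s$ over $\Frac T$, with exponent at most $N$.

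Set $\cA:=A_m\otimes_{R[x]}T$. The ring $T$ is flat over $R[x]$, so $\pi$ is not a zero divisor of $\cA$. By Lemma~\ref{lm:presentation},
\[
\cA\subseteq\cA[1/\pi]=T[1/\pi][y]\qquad\text{and}\qquad\cA/\pi\cA=C_m[Z].
\]
In particular, $\cA$ is a Noetherian domain and $\pi$ is a prime element of it. The test curve induces a $T$-algebra homomorphism $\cA\to S$, again denoted by $\rho$. By Krull's intersection theorem, we can write the non-zero element $\chi_{\rho(y)}(y)$ of $T[y]\subseteq\cA$ as
\[
\chi_{\rho(y)}(y)=\pi^{l}\,\theta,\qquad\text{with }l\geq0\text{ and }\theta\in\cA\smallsetminus\pi\cA.
\]
We have $\rho(\theta)=0$. Let $\Theta\in C_m[Z]$ be the class of $\theta$ modulo $\pi\cA$. The next two claims compare $\Theta$ with $Q$.

\begin{claim}\label{cl:radical}
If $h\in\cA$ satisfies $\rho(h)=0$, then $h^N\in\theta\cA$.
\end{claim}

View $h$ as a polynomial in $y$ over $\Frac T$. It vanishes at $\rho(y)$, so $h^N$ is divisible by $\chi_{\rho(y)}(y)$. The latter is monic with coefficients in $T$, so the quotient lies in $T[1/\pi][y]=\cA[1/\pi]$. Thus $\pi^eh^N=\theta h'$ for some $h'\in\cA$ and $e\geq0$. If $e>0$, the prime $\pi$ divides $h'$, because it does not divide $\theta$. We may therefore decrease $e$ until it is zero. This proves the claim.

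\begin{claim}\label{cl:power}
There are a unit $u$ of $C_m$ and an integer $d\geq1$ such that $\Theta=uQ^d$.
\end{claim}

Apply Claim~\ref{cl:radical} to $h=\chi_{\rho(z_m)}(z_m)$. The class of $h$ in $C_m[Z]$ is monic, so $\Theta$ divides a monic polynomial. Since $C_m$ is a domain, the leading coefficient $u$ of $\Theta$ is a unit.

Next, choose a non-zero $c\in C_m$ with $cQ\in C_m[Z]$, and lift $cQ$ to an element $b\in A_m$. The image of $b$ in $\bar B$ is $cQ(\bar z_m)=0$. Hence $\rho(b)\in\pi S$, and $\chi_{\rho(b)}\equiv W^N$ modulo $\pi$. Claim~\ref{cl:radical}, applied to $h=\chi_{\rho(b)}(b)$, shows that $\Theta$ divides $(cQ)^{N^2}$. As $Q$ is irreducible over $F_m$, we obtain $\Theta=uQ^d$ for some $d\geq0$. The homomorphism $\cA/\pi\cA\to\kappa[\sigma]$ induced by $\rho$ sends $\Theta$ to zero, so $\Theta$ is not a unit. Thus $d\geq1$, and the claim holds.

\smallskip

By Claim~\ref{cl:power}, we have $Q^d\in C_m[Z]$. Write $Q=Z^{n_m}+c_1Z^{n_m-1}+\dots+c_{n_m}$. For $1\leq i\leq n_m$, the coefficient of $Z^{dn_m-i}$ in $Q^d$ is the sum of $d\,c_i$ and a polynomial in $c_1,\dots,c_{i-1}$ with integer coefficients. Since $d$ is invertible in $C_m$, induction on $i$ gives $c_i\in C_m$.

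Finally, expand the $c_i$ in the basis of Lemma~\ref{lm:presentation}~\eqref{it:C}, and lift their coefficients to $R[x]$. This produces a polynomial $Q_m$ with both properties in Definition~\ref{def:tower}. The element $Q_m(z_0,\dots,z_m)$ lies in $P\cap\pi B$, so $z_{m+1}:=Q_m(z_0,\dots,z_m)/\pi$ belongs to $A$.
\end{proof}

\begin{remark}
The extraction of the root requires characteristic zero. Let $R=\mathbb{F}_2[t]$, $x=\sigma^4+t^3U$ and $y=\sigma^6+t\sigma+t^3V$ in $R[\sigma,U,V]$. Then $(y^2-x^3)/t^2$ reduces to $\sigma^2$ modulo $t$. The polynomial $Z-\sigma^2$ is not defined over $\mathbb{F}_2[\sigma^4,\sigma^6]$, although its square is. This example is modeled on the classical non-rectifiable lines of Segre and Nagata.
\end{remark}

The presentation in Theorem~\ref{thm:ci} is usually not minimal. Removing its linear equations gives a bound which does not depend on $a$.

\begin{corollary}
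Assume that $R$ is a discrete valuation ring. Then the $R$-algebra $A$ is generated by $2+s$ elements, where $s$ is the number of prime factors of $\deg\bar x$, counted with multiplicity.
\end{corollary}

\begin{proof}
Consider a full tower. We may assume that its height $\delta$ is positive. If $n_j=1$, the $j$-th equation expresses $z_j$ in terms of $x$, $z_{j+1}$ and those $z_i$ with $i<j$ and $n_i\geq2$. By descending induction on $j$, the algebra $A$ is generated by $x$, $z_\delta$ and the $z_i$ with $n_i\geq2$. By Lemma~\ref{lm:test}, the field $F_\delta$ embeds in an extension $\kappa(\sigma)$ of $\kappa(\bar x)$ of degree $\deg\bar x$. Hence $n_0\cdots n_{\delta-1}=[F_\delta:\kappa(\bar x)]$ divides $\deg\bar x$, and at most $s$ of the $n_i$ exceed one.
\end{proof}

\begin{remark}
Kernels of $R$-derivations commute with localization of $R$. Therefore, over any Dedekind domain $R\supseteq\QQ$, all local rings of the kernel of a locally nilpotent $R$-derivation of $R^{[3]}$ are complete intersections. There is no analogue of Theorem~\ref{thm:main1} in five variables, since the derivation with non-finitely generated kernel in~\cite{DF99} annihilates a variable.
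\end{remark}

\section{Recovering models from test curves}\label{sec:recover}

A test curve was an auxiliary tool in Section~\ref{sec:ci}. We now show that, together with the Jacobian content, it determines the model. The case $R=k[t]$ of the next statement contains Theorem~\ref{thm:main2}.

\begin{theorem}\label{thm:class}
For an $R$-algebra $A$, the following conditions are equivalent:
\begin{enumerate}
\item\label{it:ker} $A$ is isomorphic to the kernel of a non-zero locally nilpotent $R$-derivation of $R^{[3]}$.
\item\label{it:model} $A$ is isomorphic to the model of a plane in $R^{[n]}$, for some $n$.
\item\label{it:twin} $A$ is isomorphic to the kernel of a derivation $a\partial_\sigma+f\partial_U+g\partial_V$ of $R[\sigma,U,V]$, where $a\in R\smallsetminus\{0\}$ and $f,g\in R[\sigma]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The derivations in~\eqref{it:twin} are triangular, hence locally nilpotent. So \eqref{it:twin} implies~\eqref{it:ker}. Theorem~\ref{thm:miyanishi} shows that \eqref{it:ker} implies~\eqref{it:model}. The remaining implication is Proposition~\ref{pr:recover} below.
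\end{proof}

\begin{proposition}\label{pr:recover}
Let $A$ be the model of a plane, with adapted coordinates $x,y$, Jacobian content $a$ and test curve $\rho$. Set $p:=\rho(x)$ and $q:=\rho(y)$. Then the substitution
\[
x\mapsto x^*:=p(\sigma)+aU,\qquad y\mapsto y^*:=q(\sigma)+aV
\]
induces an isomorphism from $A$ onto the kernel of the derivation
$\Delta:=a\partial_\sigma-p'(\sigma)\partial_U-q'(\sigma)\partial_V$
of $B^*:=R[\sigma,U,V]$.
\end{proposition}

\begin{proof}
We have $B^*_K=K[\sigma,x^*,y^*]$, and $\Delta$ equals $a\partial_\sigma$ in these coordinates. So $A^*:=\ker\Delta$ is the model of the plane $P^*:=K[x^*,y^*]$. We write $h\mapsto h^*$ for the isomorphism $P\to P^*$ given by the substitution.

The coordinates $x^*,y^*$ are adapted. Indeed, modulo a prime $\pi$, the element $x^*$ equals the non-constant polynomial $\bar p$ if $\pi\mid a$, and it involves $U$ otherwise. Moreover,
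\[
dx^*\wedge dy^*=a\,\bigl(p'\,d\sigma\wedge dV-q'\,d\sigma\wedge dU+a\,dU\wedge dV\bigr).
\]
The form in parentheses is non-zero modulo every prime, because $\bar p\,'\neq0$ when $\pi\mid a$. Thus the Jacobian content of $x^*,y^*$ is again $a$. Setting $U=V=0$ defines a test curve $\rho^*\colon B^*\to R[\sigma]$. After extending scalars to $K$, we have $\rho^*(h^*)=\rho(h)$ for all $h\in P$.

Fix a prime $\pi\mid a$ and a full $\pi$-tower $z_0,\dots,z_\delta$ in $A$. We show by induction on $m$ that $z_0^*,\dots,z_m^*$ is a $\pi$-tower in $A^*$, whose polynomials $Q_j^*$ are obtained from the $Q_j$ by replacing $x$ with $x^*$. The case $m=0$ is clear. Assume the statement for some $m<\delta$.

By Lemma~\ref{lm:height}, applied to both towers, the rings $C_{m+1}\subseteq B/\pi B$ and $C_{m+1}^*\subseteq B^*/\pi B^*$ are algebraic over $\kappa(\bar x)$ and $\kappa(\bar x^*)$, respectively. By Lemma~\ref{lm:test}, the two test curves embed them in $\kappa[\sigma]$. Corresponding generators have the same image, so there is a $\kappa$-algebra isomorphism
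\[
C_{m+1}\xrightarrow{\ \sim\ }C_{m+1}^*,\qquad\bar x\mapsto\bar x^*,\quad\bar z_j\mapsto\bar z_j^*\quad(0\leq j\leq m).
\]
Hence $\bar Q^*_m(\bar z_0^*,\dots,\bar z_{m-1}^*,Z)$ is the minimal polynomial of $\bar z_m^*$ over $\Frac C_m^*$. In particular, $\pi z_{m+1}^*=Q^*_m(z_0^*,\dots,z_m^*)$ lies in $\pi B^*$. So $z_{m+1}^*\in A^*$, which completes the induction.

Thus the substitution sends full towers of $A$ to full towers of $A^*$. By Theorem~\ref{thm:ci}~\eqref{it:pres}, it sends a set of generators of $A$ to a set of generators of $A^*$.
\end{proof}

The proof gives a procedure for finding the equations of $A$. All the minimal polynomials can be computed in $\kappa(\sigma)$ from $p$ and $q$, and $a$ prescribes the number of steps.

\begin{example}
Let $R=k[t]$, $a=t^e$ with $e\geq2$, $p=\sigma^4$ and $q=\sigma^6+t\sigma^7$. The corresponding derivation is
\[
\Delta=t^e\partial_\sigma-4\sigma^3\partial_U-(6\sigma^5+7t\sigma^6)\partial_V .
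\]
Put $x=p+aU$ and $y=q+aV$, and let $\rho$ be given by $U=V=0$. The first equation of a $t$-tower is $tz_1=y^2-x^3$, and $\rho(z_1)=2\sigma^{13}+t\sigma^{14}$. The minimal polynomial of $\bar z_1$ over $F_1=k(\sigma^2)$ is $Z^2-4\bar x^5\bar y$. We lift it to $Q_1=Z_1^2-4x^5Z_0-t^2x^7$, which gives $\rho(z_2)=0$. We may then take $Q_j=Z_j$ for $2\leq j<e$. Writing $z=z_1$ and $w=z_e$, we find
\[
\ker\Delta\simeq k[t,x,y,z,w]\big/\bigl(tz-y^2+x^3,\;\;t^{e-1}w-z^2+4x^5y+t^2x^7\bigr).
\]
This threefold has embedding dimension five at the origin. Its fiber over $t=0$ is the product of a line and the monomial curve with semigroup $\langle4,6,13\rangle$.
\end{example}

\section{Homogeneous derivations in four variables}\label{sec:homog}

In this last section, we drop the invariant coordinate and prove Theorem~\ref{thm:main3}. The field $k$ is algebraically closed of characteristic zero. We use the standard facts that the kernel of a non-zero locally nilpotent derivation of $k^{[n]}$ has transcendence degree $n-1$ and contains all the factors of its non-zero elements, so that it is factorial~\cite[Chapter~1]{Fr}. For graded local duality we refer to~\cite[Section~3.6]{BH}.

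\begin{proof}[Proof of Theorem~\ref{thm:main3}]
We may assume that $D\neq0$. Then $A:=\ker D$ is a positively graded factorial domain of dimension three. Let $\fm$ be its homogeneous maximal ideal. The graded canonical module $\omega_A$ is the module of $3$-forms regular on the smooth locus of $\Spec A$, with its natural grading. It is reflexive of rank one, hence free. Let $\omega$ be a homogeneous generator and let $b$ be its degree, so that $\omega_A\simeq A(-b)$.

We first show that $b>0$. The singular locus of $\Spec A$ has codimension at least two, so it lies in the zero set of two coprime elements of $A$. These remain coprime in $k^{[4]}$, since all their factors belong to $A$. The pullback of $\omega$ to $\Aff^4$ is thus regular outside a subset of codimension at least two, and therefore everywhere. It is non-zero, because $\Aff^4\to\Spec A$ is dominant and the characteristic is zero. Every non-zero homogeneous $3$-form on $\Aff^4$ has positive degree, so $b>0$.

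Since $A$ is normal, it has depth at least two at $\fm$ and is Cohen--Macaulay at all other homogeneous primes. Hence $M:=H^2_\fm(A)$ has finite length. The normalized graded dualizing complex of $A$ has cohomology $\omega_A$ in degree $-3$, the graded dual $M^\vee$ in degree $-2$, and no other cohomology. Its local cohomology at $\fm$ is concentrated in degree zero. The resulting long exact sequence gives
\[
M^\vee\simeq H^2_\fm(\omega_A)\simeq M(-b).
\]
Thus $\dim_kM_j=\dim_kM_{-j-b}$ for all $j$. As $b>0$, at least one of the integers $j$ and $-j-b$ is negative. Lemma~\ref{lm:vanishing} below then yields $M=0$. So $A$ is Cohen--Macaulay, and it is Gorenstein because $\omega_A$ is free.
\end{proof}

The vanishing statement we used is a graded form of a theorem of Mumford~\cite{Mu}: if $L$ is an ample line bundle on a normal projective surface $Y$ in characteristic zero, then $H^1(Y,L^{j})=0$ for all $j<0$.

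\begin{lemma}\label{lm:vanishing}
Let $A$ be a finitely generated, positively graded, normal domain of dimension three with $A_0=k$. Then $H^2_\fm(A)_j=0$ for all $j<0$.
\end{lemma}

\begin{proof}
Choose a homogeneous system of parameters $h_1,h_2,h_3$, of degrees $d_1,d_2,d_3$. Grade the finite free $A$-algebra $A[T_1,T_2,T_3]/(T_i^{d_i}-h_i:i=1,2,3)$ by $\deg T_i=1$. Let $A'$ be the normalization of its quotient by a minimal prime. It is a graded normal domain, finite over $A$. The trace makes $A$ a graded direct summand of $A'$.

The elements $T_i$ form a system of parameters of degree one. So, on the normal surface $Y:=\Proj A'$, the sheaf $L:=\mathcal{O}_Y(1)$ is an ample line bundle and $\mathcal{O}_Y(j)=L^{j}$. Therefore $H^2_\fm(A)_j$ is a direct summand of $H^2_\fm(A')_j=H^1(Y,L^{j})$, which vanishes for $j<0$.
\end{proof}

We do not know whether the invariant coordinate in Theorem~\ref{thm:main1}, or the grading in Theorem~\ref{thm:main3}, can be dispensed with.

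\begin{question}\label{q:rank4}
Let $D$ be an arbitrary locally nilpotent derivation of $k^{[4]}$ with finitely generated kernel. Is $\ker D$ Cohen--Macaulay? Is it a complete intersection?
\end{question}

\end{document}
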